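\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathbb X}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Par}{\mathsf{Par}(\C)}
\newcommand{\Stab}{\mathsf{Stab}(\C)}
\newcommand{\Ho}{\mathsf{Ho}}
\newcommand{\pto}{\dashrightarrow}
\newcommand{\M}[1]{\ensuremath{(\mathrm M_{#1})}}

\begin{document}

\title{Stable categories of pretorsion theories without extensivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the construction of the stable category of a pretorsion theory to categories with finite coproducts and a terminal object. We give necessary and sufficient conditions for it to have the expected universal property while annihilating only the trivial morphisms. The known theorems for lextensive and for additive categories follow. In pointed categories the criterion is an infinite sequence of conditions, which no first-order sentence can replace. It reduces to a single condition in semi-additive categories and in the category of groups. In extensive categories, the hypotheses of Borceux, Campanini and Gran are shown to be necessary.
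\end{abstract}

\maketitle

\section*{Introduction}

In a pretorsion theory $(\T,\F)$ \cite{FF,FFG}, the part usually played by the zero object is taken by the class $\Z=\T\cap\F$ of trivial objects. One may try to recover a genuine torsion theory by forcing these objects to vanish. Facchini and Finocchiaro \cite{FF} did this for preordered sets, and called the result the \emph{stable category}. Borceux, Campanini and Gran treated internal preorders in a pretopos \cite{BCG1,BCG2}, and then proved the following theorem \cite[Theorems~5.3 and~5.4]{BCG3}. Suppose that $\C$ is lextensive, that $\T$ is closed under complemented subobjects and that $\Z$ is closed under binary coproducts. Then a quotient $\Stab$ of the category of partial morphisms carries a torsion theory, and $\Sigma\colon\C\to\Stab$ is universal among the torsion theory functors preserving finite coproducts. Campanini and Fedele \cite[Theorem~4.3]{CF} obtained the analogous statement for all pretorsion theories in additive categories. Other universal properties have been studied by Borceux and Clementino \cite{BC}, for categories with a strict initial object and a system of distinguished subobjects, and by Michel \cite{Michel}, for preordered groups.

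In both the lextensive and the additive case, $\Sigma(f)$ is zero only when $f$ is trivial. We call a functor with this property \emph{$\Z$-faithful}. The two proofs rely on different features of the base category, and this leads to our question: in a category with finite coproducts, \emph{which} pretorsion theories have a $\Z$-faithful stable category?

We construct $\Stab$ as soon as $\C$ has finite coproducts and a terminal object. It has the same objects as $\C$, and its hom-sets are quotients of those of the form $\hom(A,B+1)$. When the terminal object is trivial, Theorem~\ref{general} says exactly when $\Stab$ is a $\Z$-faithful stable category. When every non-initial object has a global element, for instance in any pointed category, Theorem~\ref{main} answers the question completely. Such a stable category exists if and only if an explicit sequence of conditions $\M0,\M1,\dots$ holds, and it is then $\Stab$.

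In a pointed category, $\M0$ says that each retraction $Y+Z\to Y$, with $Z$ trivial, reflects trivial morphisms. This condition alone is necessary and sufficient whenever coproducts satisfy a weak form of the Kurosh subgroup theorem (Theorem~\ref{kurosh}). We deduce the theorems of \cite{BCG3} and \cite{CF}, together with a converse to the former, valid in any extensive category (Theorem~\ref{extensive}). We also obtain stable categories in settings that are neither additive nor extensive. For example, every pretorsion theory of groups whose torsion-free class is closed under extensions has one. It would be desirable to have a finite criterion in all pointed categories, but Theorem~\ref{nofinite} shows that no first-order one exists.

The use of partial morphisms is taken from \cite{BCG1,BCG3}, and our homotopy relation generalizes both the congruence used there and the ideal quotient of \cite{CF}. The form of Theorem~\ref{nofinite} is suggested by Mal'cev's work on embedding semigroups in groups \cite{Malcev}.

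\section{Preliminary notions}

Coproducts will be called sums. We write $\iota_1,\iota_2$ for the coprojections and $[f,g]$ for the morphism out of a sum with components $f$ and $g$.

Let $\T$ and $\F$ be replete full subcategories of a category $\C$. The objects of $\Z=\T\cap\F$, and the morphisms factoring through them, are called \emph{trivial}. A \emph{$\Z$-kernel} of $g$ is a morphism $m$ such that $gm$ is trivial and every $f$ with $gf$ trivial factors uniquely through $m$. The definition of \emph{$\Z$-cokernel} is dual. The pair $(\T,\F)$ is a \emph{pretorsion theory} if all morphisms from $\T$ to $\F$ are trivial, and each object $X$ has a \emph{canonical sequence}
$$
\xymatrix{TX\ar[r]^-{\varepsilon_X}&X\ar[r]^-{\eta_X}&FX}
$$
in which $TX\in\T$, $FX\in\F$, $\varepsilon_X$ is the $\Z$-kernel of $\eta_X$, and $\eta_X$ is the $\Z$-cokernel of $\varepsilon_X$. It is a \emph{torsion theory} if the trivial objects are precisely the zero objects. We say that $p$ \emph{reflects trivial morphisms} if $f$ is trivial whenever $pf$ is.

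We shall use the following elementary facts (see \cite{FFG}).

\begin{lem}\label{basic}
Let $(\T,\F)$ be a pretorsion theory.
\begin{enumerate}
\item $\Z$-cokernels are epimorphisms. $\Z$-kernels are monomorphisms and reflect trivial morphisms.
\item $X\in\T$ if and only if $\eta_X$ is trivial, and $X\in\F$ if and only if $\varepsilon_X$ is trivial. In particular $X\in\Z$ when $1_X$ is trivial.
\item $\T$ is coreflective with counit $\varepsilon$, and $\F$ is reflective with unit $\eta$. Hence $\T$ is closed under colimits, $\F$ under limits, and both under retracts.
\item If $\C$ has binary sums and $h\colon A\to X+Y$ is such that $(\eta_X+1_Y)h$ is trivial, then $h$ factors through $\varepsilon_{X+Y}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Cancellability follows from the uniqueness of factorizations. Let $m$ be the $\Z$-kernel of $g$, and let $mf=ba$, where the domain of $b$ is trivial. Then $b=mb'$, so $f=b'a$.

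(2) If $\eta_X$ is trivial, $1_X$ factors through the monomorphism $\varepsilon_X$, which is therefore invertible. The converse is clear and the second statement is dual.

(3) If $f\colon A\to X$ has $A\in\T$, then $\eta_Xf$ is trivial, so $f$ factors uniquely through $\varepsilon_X$. The argument for $\F$ is dual.

(4) By (3), $\eta_{X+Y}\iota_1$ factors through $\eta_X$. Thus $\eta_{X+Y}$ factors through $\eta_X+1_Y$, and $\eta_{X+Y}h$ is trivial.
\end{proof}

\begin{defn}
Let $\C$ have finite sums and a pretorsion theory $(\T,\F)$. Let $\X$ be a pointed category with finite sums and a torsion theory $(\T',\F')$. Following \cite{BCG2}, $G\colon\C\to\X$ is a \emph{torsion theory functor} if it maps $\T$ into $\T'$, $\F$ into $\F'$, and canonical sequences to short exact sequences. We call such a functor \emph{admissible} if it preserves finite sums, and \emph{$\Z$-faithful} if $G(f)=0$ implies that $f$ is trivial.

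A \emph{stable category} of $(\T,\F)$ is an admissible functor $\Sigma\colon\C\to\mathbb S$ such that each admissible $G$ equals $H\Sigma$ for a unique admissible $H$:
$$
\xymatrix{\C\ar[rr]^{\Sigma}\ar[dr]_{G}&&\mathbb S\ar@{.>}[dl]^{H}\\&\X}
$$
\end{defn}

A torsion theory functor sends trivial objects and morphisms to zero. If it is $\Z$-faithful, it sends no other object to zero, by Lemma~\ref{basic}(2).

\begin{lem}\label{reflect}
Let $G$ be a torsion theory functor sending only trivial objects to zero. Then $GX\in\T'$ implies $X\in\T$, and $GX\in\F'$ implies $X\in\F$.
\end{lem}

\begin{proof}
If $GX\in\T'$, the epimorphism $G(\eta_X)$ is zero. Hence $G(FX)=0$, so $FX$ is trivial and so is $\eta_X$. The other assertion is dual.
\end{proof}

\section{Partial morphisms and the stable category}\label{construction}

In this section $\C$ has finite sums, a terminal object $1$, and a pretorsion theory $(\T,\F)$.

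Let $\Par$ be the Kleisli category of the monad $(-)+1$. A \emph{partial morphism} $f\colon A\pto B$ is thus a morphism $f^\sharp\colon A\to B+1$ of $\C$, and $(gf)^\sharp=[g^\sharp,\iota_2]f^\sharp$. The functor $I\colon\C\to\Par$ is the identity on objects, with $I(f)^\sharp=\iota_1f$; we usually omit it. For lextensive $\C$ this is the category of partial morphisms of \cite{BCG3} (see also \cite{CL}). For pointed $\C$ the functor $I$ is an isomorphism.

Being a left adjoint, $I$ preserves finite sums. Since $0+1\cong1$, the object $0$ is a zero object of $\Par$. Put $\pi_B=[1,0]\colon B+1\pto B$. Then $\pi_B^\sharp$ is the identity, so that
\begin{equation}\label{factor}
f=\pi_B\, I(f^\sharp)\qquad\text{for each }f\colon A\pto B.
\end{equation}

\begin{lem}\label{extend}
Let $G\colon\C\to\X$ preserve finite sums, with $\X$ pointed. There is a unique functor $G'\colon\Par\to\X$ with $G'I=G$, and it preserves finite sums.
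\end{lem}

\begin{proof}
Let $p_B=[1,0]\colon G(B+1)=GB+G1\to GB$. Any such $G'$ preserves the zero object, so $G'(\pi_B)=p_B$. By \eqref{factor} we must then have $G'(f)=p_BG(f^\sharp)$. Taking this as a definition, we get $G'I=G$. For $g\colon B\pto D$, the morphisms $p_DG[g^\sharp,\iota_2]$ and $G'(g)p_B$ agree on both summands, so $G'$ is a functor. It preserves finite sums because those of $\Par$ come from $\C$.
\end{proof}

A congruence $\equiv$ on $\Par$ will be called a \emph{sum congruence} if $f\equiv f'$ and $g\equiv g'$ imply $[f,g]\equiv[f',g']$. The corresponding quotient category is pointed, and the quotient functor preserves finite sums. Conversely, if $G'$ preserves finite sums, the relation $G'(f)=G'(g)$ is a sum congruence.

\begin{defn}
An \emph{elementary homotopy} is a pair of partial morphisms
$$
[1,z]h,\ [1,0]h\colon X\pto Y,
$$
where $Z\in\Z$, $z\colon Z\pto Y$ and $h\colon X\pto Y+Z$. \emph{Homotopy}, denoted by $\sim$, is the equivalence relation generated by these pairs. We write $\Ho(\C)$ for $\Par/{\sim}$.
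\end{defn}

\begin{lem}
Homotopy is the least sum congruence such that $1_Z\sim0$ for all $Z\in\Z$.
\end{lem}

\begin{proof}
Elementary homotopies are stable under precomposition. They are stable under postcomposition, and under pairing with a fixed $g$ on either side, because of the identities
$$
c[1,z]h=[1,cz](c+1)h,\qquad \big[[1,z]h,\,g\big]=[1,z][h,\iota_1g],
$$
which also hold for $z=0$. So $\sim$ is a sum congruence. Taking $h=\iota_2$ and $z=1_Z$ gives $1_Z\sim0$. Finally, a sum congruence identifying $1_Z$ with $0$ identifies $z$ with $0$, hence $[1,z]h$ with $[1,0]h$.
\end{proof}

An admissible functor also makes each $\varepsilon_X$ a monomorphism and each $\eta_X$ an epimorphism. This suggests the next definition.

\begin{defn}
Let $\sim_0$ be homotopy. Let $\sim_{k+1}$ be the least sum congruence containing $\sim_k$ and all the pairs $(u,v)$ such that, for some object $X$,
$$
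\varepsilon_Xu\sim_k\varepsilon_Xv\qquad\text{or}\qquad u\eta_X\sim_kv\eta_X.
$$
We define $\Stab$ as the quotient of $\Par$ by the union of the $\sim_k$, and $\Sigma\colon\C\to\Stab$ as the composite of $I$ with the quotient functor. The replete full subcategories of $\Stab$ determined by $\T$ and $\F$ are written $\Sigma\T$ and $\Sigma\F$. For $k\geq0$ we consider the condition
\begin{itemize}
\item[\M k] every morphism $f$ of $\C$ with $f\sim_k0$ is trivial.
\end{itemize}
\end{defn}

By construction $\Sigma$ preserves finite sums and sends trivial objects to zero, $\Sigma(\varepsilon_X)$ is a monomorphism, and $\Sigma(\eta_X)$ is an epimorphism. Moreover $\Sigma$ is $\Z$-faithful exactly when all the $\M k$ hold.

\begin{prop}\label{factorization}
Each admissible functor $G\colon\C\to\X$ equals $H\Sigma$ for a unique functor $H$, which preserves finite sums. Consequently:
\begin{enumerate}
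\item if some admissible functor is $\Z$-faithful, all the $\M k$ hold;
\item if $(\Sigma\T,\Sigma\F)$ is a torsion theory and $\Sigma$ is a torsion theory functor, then $\Sigma$ is a stable category.
\end{enumerate}
\end{prop}

\begin{proof}
Let $G'$ be as in Lemma~\ref{extend}. The sum congruence $G'(f)=G'(g)$ identifies $1_Z$ with $0$, so it contains $\sim_0$. If it contains $\sim_k$ it contains $\sim_{k+1}$, since $G(\varepsilon_X)$ is a monomorphism and $G(\eta_X)$ is an epimorphism. Hence $G'$ induces $H$, whose uniqueness follows from that of $G'$.

The finite sums of $\Stab$ come from $\C$, so $H$ preserves them. In particular it preserves zero morphisms, which gives (1). In the situation of (2), the torsion objects, torsion-free objects and canonical sequences of $\Stab$ also come from $\C$, up to isomorphism. Hence $H$ is admissible.
\end{proof}

\section{Preservation properties of the homotopy quotient}

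Throughout this section $\C$ is pointed, with finite sums and a pretorsion theory, and we identify $\Par$ with $\C$. Zero morphisms are trivial by Lemma~\ref{basic}(3).

\begin{lem}\label{R}
Condition $\M0$ is equivalent to the following one:
\begin{itemize}
\item[(R)] for each $z\colon Z\to Y$ with $Z\in\Z$, the retraction $[1,z]\colon Y+Z\to Y$ reflects trivial morphisms.
\end{itemize}
\end{lem}

\begin{proof}
The morphism $[1,z]$ is invertible in $\Ho(\C)$. So if $[1,z]h$ is trivial then $h\sim0$, and $\M0$ implies (R). Under (R), each member of an elementary homotopy $([1,z]h,[1,0]h)$ is trivial if and only if $h$ is. Triviality is therefore invariant under homotopy, which gives $\M0$.
\end{proof}

\begin{prop}\label{cokernels}
If (R) holds, the functor $\C\to\Ho(\C)$ sends each $\Z$-cokernel to a cokernel.
\end{prop}

\begin{proof}
Let $q$ be the $\Z$-cokernel of $g$. Then $qg\sim0$. If $fg\sim0$, then $fg$ is trivial and $f$ factors through $q$. It remains to show that $uq\sim vq$ implies $u\sim v$.

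Each term $f$ in a chain of elementary homotopies from $uq$ to $vq$ satisfies $fg\sim0$, so it factors through $q$. We may thus assume that $uq=[1,0]h$ and $vq=[1,z]h$. Since $[1,0]hg$ is trivial, so is $hg$, and $h=h'q$ for some $h'$. Cancelling $q$, we find $u=[1,0]h'$ and $v=[1,z]h'$.
\end{proof}

For kernels we need some control over the sums $X+Z$. It can come either from the base category or from the pretorsion theory.

\begin{defn}
The category $\C$ has the \emph{Kurosh property} if, for each monomorphism $m\colon S\to X$ and each object $Y$, there is a morphism $k\colon K\to X+Y$ such that:
\begin{itemize}
\item[-] $[1,0]k=0$;
\item[-] whenever $h\colon A\to X+Y$ is such that $[1,0]h$ factors through $m$, the morphism $h$ factors through $[\iota_1m,k]\colon S+K\to X+Y$.
\end{itemize}
\end{defn}

\begin{prop}\label{kernels}
Assume that (R) holds.
\begin{enumerate}
\item If $\C$ has the Kurosh property, $\C\to\Ho(\C)$ sends each $\Z$-kernel to a kernel.
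\item All the $\varepsilon_X$ are monomorphisms in $\Ho(\C)$ if and only if $T([1,z])\sim T([1,0])$ for every $z\colon Z\to X$ with $Z\in\Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $m\colon S\to X$ be the $\Z$-kernel of $g$. Then $gm\sim0$, and every $f$ with $gf\sim0$ factors through $m$. In particular, so does every term in a chain of elementary homotopies from $mu$ to $mv$. To see that $m$ is a kernel of $g$ in $\Ho(\C)$, it is therefore enough to prove $u\sim v$ when
$$
mu=[1,0]h,\qquad mv=[1,z]h,\qquad h\colon A\to X+Z,\quad Z\in\Z.
$$

(1) Write $h=[\iota_1m,k]h'$ with $[1,0]k=0$. By (R), $k$ is trivial. Hence $g[1,z]k$ is trivial, so $[1,z]k=mk'$ for some $k'$, and $k'$ is trivial by Lemma~\ref{basic}(1). Cancelling $m$ gives $u=[1,0]h'$ and $v=[1,k']h'$. These are homotopic because $k'\sim0$.

(2) The condition is necessary, since
$$
\varepsilon_XT([1,z])=[1,z]\varepsilon_{X+Z}\sim[1,0]\varepsilon_{X+Z}=\varepsilon_XT([1,0]).
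$$
Conversely, take $m=\varepsilon_X$ above. The morphism $[1,0](\eta_X+1)h=\eta_X\varepsilon_Xu$ is trivial, so $(\eta_X+1)h$ is trivial by (R). Lemma~\ref{basic}(4) gives $h=\varepsilon_{X+Z}h'$. Then $u=T([1,0])h'\sim T([1,z])h'=v$.
\end{proof}

\section{The universal property}

We return to the setting of Section~\ref{construction}, where $\C$ need not be pointed.

\begin{thm}\label{general}
Let $(\T,\F)$ be a pretorsion theory in a category $\C$ with finite sums and a trivial terminal object. The following are equivalent:
\begin{enumerate}
\item[(a)] $(\Sigma\T,\Sigma\F)$ is a torsion theory, and $\Sigma\colon\C\to\Stab$ is a $\Z$-faithful stable category;
\item[(b)] all the $\M k$ hold, $X+1\in\F$ for each $X\in\F$, and $\Sigma$ inverts $T(\iota_1)\colon TX\to T(X+1)$ for each object $X$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $1$ is a zero object of $\Stab$, the morphisms $\iota_1\colon X\to X+1$ and $\pi_X$ are mutually inverse there.

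$(a)\Rightarrow(b)$ The $\M k$ hold because $\Sigma$ is $\Z$-faithful. If $X\in\F$, then $\Sigma(X+1)\cong\Sigma X$ is torsion-free, so $X+1\in\F$ by Lemma~\ref{reflect}. For any $X$, the morphism $\Sigma T(\iota_1)$ is the one induced between torsion parts by the isomorphism $\Sigma(\iota_1)$, so it is invertible.

$(b)\Rightarrow(a)$ The functor $\Sigma$ is $\Z$-faithful. By \eqref{factor}, a partial morphism $f$ is then zero in $\Stab$ if and only if $f^\sharp$ is trivial. If $f\colon A\pto B$ has $A\in\T$ and $B\in\F$, then $B+1\in\F$, so $f^\sharp$ is trivial. Thus all morphisms from $\Sigma\T$ to $\Sigma\F$ are zero.

We show that the canonical sequence of $X$ is exact in $\Stab$. Its composite is zero there, $\varepsilon_X$ is a monomorphism and $\eta_X$ is an epimorphism. So only the existence of factorizations is in question.

Let $f\colon X\pto Y$ be such that $f\varepsilon_X$ is zero in $\Stab$. Then $(f\varepsilon_X)^\sharp=f^\sharp\varepsilon_X$ is trivial. Hence $f^\sharp$ factors through $\eta_X$, and so does $f$ by \eqref{factor}.

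Let $f\colon A\pto X$ be such that $\eta_Xf$ is zero in $\Stab$. Then $(\eta_Xf)^\sharp=(\eta_X+1)f^\sharp$ is trivial, and Lemma~\ref{basic}(4) gives $f^\sharp=\varepsilon_{X+1}g$ for some $g$. Let $s$ be the inverse of $T(\iota_1)$ in $\Stab$. In that category,
$$
f=\pi_X\varepsilon_{X+1}g=\pi_X\varepsilon_{X+1}T(\iota_1)sg=\pi_X\iota_1\varepsilon_Xsg=\varepsilon_Xsg.
$$
Therefore $(\Sigma\T,\Sigma\F)$ is a torsion theory and $\Sigma$ is a torsion theory functor. We conclude by Proposition~\ref{factorization}(2).
\end{proof}

When there are enough global elements, no assumption on the pretorsion theory is needed, and the theorem decides the existence of a $\Z$-faithful stable category.

\begin{thm}\label{main}
Let $\C$ have finite sums and a terminal object, and suppose that every non-initial object $X$ admits a morphism $1\to X$. (This holds if $\C$ is pointed.) For any pretorsion theory in $\C$, the following are equivalent:
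\begin{enumerate}
\item[(a)] there is a $\Z$-faithful admissible functor;
\item[(b)] $\M k$ holds for every $k\geq0$;
\item[(c)] $\Sigma\colon\C\to\Stab$ is a $\Z$-faithful stable category.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (c) implies (a), and (a) implies (b) by Proposition~\ref{factorization}(1). Assume (b).

Suppose first that $1\in\Z$. We check the two remaining conditions of Theorem~\ref{general}(b). If $X$ is initial, then $X+1\cong1\in\F$, and both $TX\cong0$ and $T(X+1)\cong1$ are zero objects of $\Stab$. Otherwise choose $x\colon1\to X$ and put $r=[1,x]\colon X+1\to X$. This is a retraction of $\iota_1$, so it is its inverse in $\Stab$. If $X\in\F$, then $r\varepsilon_{X+1}$ is trivial, so $\Sigma(\varepsilon_{X+1})=0$. Thus $\varepsilon_{X+1}$ is trivial and $X+1\in\F$. For arbitrary $X$ we have $T(r)T(\iota_1)=1$, while in $\Stab$
$$
\varepsilon_{X+1}T(\iota_1)T(r)=\iota_1r\varepsilon_{X+1}=\varepsilon_{X+1}.
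$$
As $\Sigma(\varepsilon_{X+1})$ is a monomorphism, $\Sigma T(\iota_1)$ is invertible.

Suppose now that $1\notin\Z$. Since $1\in\F$, the monomorphism $T(1)\to1$ is not invertible, so $T(1)$ has no global element. Every torsion object maps to $T(1)$, so it has no global element either, and is initial. Thus $\T=\Z$ consists of the initial objects, and $\F=\C$. The canonical sequences have the form $0\to X\cong X$ and are exact in $\Stab$. So Proposition~\ref{factorization}(2) applies.
\end{proof}

In two situations the homotopy quotient is already the stable category.

\begin{cor}\label{homotopy}
Let $\C$ be pointed with finite sums. Then $\C\to\Ho(\C)$ is a $\Z$-faithful stable category if and only if (R) holds and $T([1,z])\sim T([1,0])$ for every $z\colon Z\to X$ with $Z\in\Z$. The latter condition holds if the canonical morphisms $TX+Z\to T(X+Z)$ are invertible.
\end{cor}

\begin{proof}
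Necessity follows from Lemma~\ref{R} and Proposition~\ref{kernels}(2). Conversely, under these conditions each $\varepsilon_X$ is a monomorphism and each $\eta_X$ is an epimorphism in $\Ho(\C)$, by Propositions~\ref{kernels}(2) and~\ref{cokernels}. So every $\sim_k$ equals $\sim$, every $\M k$ reduces to (R), and Theorem~\ref{main} applies.

For the last assertion, write $z=\varepsilon_Xz'$. The given isomorphism identifies $T([1,z])$ with $[1,z']$ and $T([1,0])$ with $[1,0]$.
\end{proof}

\begin{thm}\label{kurosh}
Let $\C$ be a pointed category with finite sums and the Kurosh property. A pretorsion theory in $\C$ has a $\Z$-faithful stable category if and only if it satisfies (R). This stable category is then $\C\to\Ho(\C)$, and it sends all existing $\Z$-kernels and $\Z$-cokernels to kernels and cokernels.
\end{thm}

\begin{proof}
Condition (R) is necessary by Theorem~\ref{main} and Lemma~\ref{R}. If it holds, Propositions~\ref{cokernels} and~\ref{kernels}(1) give the preservation properties. In particular each $\varepsilon_X$ is a monomorphism in $\Ho(\C)$, so Proposition~\ref{kernels}(2) and Corollary~\ref{homotopy} apply.
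\end{proof}

\section{The extensive case}

Let $\C$ be extensive \cite{CLW}; neither finite limits nor a terminal object are required. Here $\Par$ is defined as in \cite{BCG3}. A partial morphism $f\colon A\pto B$ consists of a complemented subobject $A_f$ of $A$ and a morphism $f^\circ\colon A_f\to B$, and composition is by pullback. We assume that the complemented subobjects of each object form a set. If $\C$ has a terminal object, this is automatic and we recover the Kleisli category used above.

The category $\Par$ is pointed. The inclusion $I$ preserves finite sums, since a complemented subobject of $A+B$ amounts to one of $A$ and one of $B$. Invertible partial morphisms are everywhere defined, so $\C$ and $\Par$ have the same isomorphisms.

Lemma~\ref{extend} remains valid. Indeed $f=[f^\circ,0]$, which forces $G'(f)=[G(f^\circ),0]$. This defines a functor, since $G'(g)G'(f)$ and $G'(gf)$ both equal $G((gf)^\circ)$ on the domain of $gf$, and both vanish on its complement in $A_f$ and on the complement of $A_f$.

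\begin{lem}\label{lift}
Suppose that $\T$ is closed under complemented subobjects and $\Z$ under binary sums. Then:
\begin{enumerate}
\item a partial morphism $f$ factors through a trivial object if and only if $f^\circ$ is trivial;
\item $I$ preserves $\Z$-kernels and $\Z$-cokernels, and $(\T,\F)$ is a pretorsion theory in $\Par$ with the same canonical sequences;
\item this pretorsion theory satisfies (R), and $\Par$ has the Kurosh property.
\end{enumerate}
\end{lem}

\begin{proof}
We first recall the argument of \cite[Proposition~2.6]{BCG3}. If $A+B\in\F$, the epimorphism $\eta_A+\eta_B$ has a retraction, so it is invertible. Its pullback $\eta_A$ is then invertible too. Hence $\F$, and therefore $\Z$, is closed under complemented subobjects. Note also that a morphism of $\C$ which is trivial on both summands of its domain is trivial, since $\Z$ is closed under sums.

(1) If $f$ factors through $Z\in\Z$ in $\Par$, then $f^\circ$ factors through a complemented subobject of $Z$. The converse holds because $f$ factors through $f^\circ$.

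(2) Let $m$ be the $\Z$-kernel of $g$ in $\C$. Composing on the left with $g$ or $m$ does not change the domain of a partial morphism. So (1) shows that $m$ is the $\Z$-kernel of $g$ in $\Par$.

Let $q\colon Y\to Q$ be the $\Z$-cokernel of $g\colon X\to Y$, and let $f\colon Y\pto W$ be such that $fg$ is trivial. Define $\varphi\colon Y\to W+Q$ to be $\iota_1f^\circ$ on $Y_f$ and $\iota_2q$ on its complement. Then $\varphi g$ is trivial on $g^{-1}(Y_f)$ and on its complement, so it is trivial. Thus $\varphi=\psi q$ for some $\psi$, and $f=[1,0]\psi q$ in $\Par$.

For uniqueness, given $u\colon Q\pto W$, let $\bar u\colon Q\to W+Q$ be $\iota_1u^\circ$ on $Q_u$ and $\iota_2$ on its complement. If $uq=f$, then $\bar uq=\varphi$. Hence $\bar u=\psi$ and $u=[1,0]\bar u=[1,0]\psi$.

Finally, let $f\colon A\pto B$ with $A\in\T$ and $B\in\F$. Then $A_f\in\T$, so $f$ is trivial.

(3) A partial morphism $h\colon A\pto X+Y$ determines a decomposition $A=A_X+A_Y+A_0$ with $h^\circ=h_X+h_Y$. Suppose that $Y\in\Z$ and that $[1,z]h$ is trivial. Its restriction $h_X$ to $A_X$ is trivial, and $h_Y$ has trivial codomain. So $h$ is trivial, which proves (R).

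Now let $Y$ be arbitrary and suppose that $[1,0]h=mu$. Define $h'$ to be $\iota_1u$ on $A_X$, $\iota_2h_Y$ on $A_Y$, and zero on $A_0$. Then $h=(m+1)h'$, so the Kurosh property holds with $k=\iota_2$.
\end{proof}

\begin{thm}\label{extensive}
For a pretorsion theory in an extensive category $\C$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\T$ is closed under complemented subobjects and $\Z$ under binary sums;
\item[(b)] there is a $\Z$-faithful stable category;
\item[(c)] some admissible functor sends only trivial objects to zero.
\end{enumerate}
The stable category is then $\C\to\Ho(\Par)$. It sends all existing $\Z$-kernels and $\Z$-cokernels to kernels and cokernels.
\end{thm}

\begin{proof}
$(a)\Rightarrow(b)$ By Lemma~\ref{lift}, Theorem~\ref{kurosh} applies to $\Par$. The composite $\C\to\Par\to\Ho(\Par)$ is thus admissible and $\Z$-faithful, and it has the stated preservation properties. An admissible functor on $\C$ extends uniquely to $\Par$. The extension is admissible, because the objects, finite sums and canonical sequences of $\Par$ are those of $\C$. It therefore factors uniquely through $\Ho(\Par)$, by an admissible functor.

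$(b)\Rightarrow(c)$ This was noted before Lemma~\ref{reflect}.

$(c)\Rightarrow(a)$ Let $G$ be such a functor. If $Z,Z'\in\Z$, then $G(Z+Z')=0$, so $Z+Z'\in\Z$. Let $A+B\in\T$. Since $\X$ is pointed, $GA$ is a retract of $G(A+B)$. Hence $GA\in\T'$, and $A\in\T$ by Lemma~\ref{reflect}.
\end{proof}

\begin{rem}
For lextensive $\C$ satisfying (a), homotopy is the congruence of \cite[Proposition~3.3]{BCG3}. Indeed, the two members of an elementary homotopy differ only on a complemented subobject on which both are trivial, and any two partial morphisms related in this way are homotopic.

Neither half of (a) can be omitted. Closure of $\Z$ under sums is a standing assumption from Section~3 of \cite{BCG3} onwards. It does not follow from the condition on $\T$, contrary to Proposition~5.1 of the arXiv version of that paper. A counterexample is the pretorsion theory in $\mathsf{Set}$ with $\T=\mathsf{Set}$ and $\F$ the sets with at most one element \cite[Example~2.3]{BCG3}.

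For the other half, consider pairs $(A,B)$ of preordered sets. Call $(A,B)$ torsion if both preorders are symmetric and $A$ is discrete whenever $B=\emptyset$. Call it torsion-free if $B=\emptyset$ or both preorders are antisymmetric. This is a pretorsion theory whose trivial objects are all the discrete pairs. Its canonical sequences are those of \cite{FF} in each component when $B\neq\emptyset$, and otherwise $(A_{\mathrm{discrete}},\emptyset)\to(A,\emptyset)=(A,\emptyset)$. If $A$ is symmetric and not discrete, then $(A,1)$ is torsion but its summand $(A,\emptyset)$ is not.
\end{rem}

\section{There is no finite criterion}

We now show that all the conditions in Theorem~\ref{main} are needed, already for pointed categories.

Fix $n\geq1$. An object of the category $\C_n$ consists of finite pointed sets $P,A_0,\dots,A_n$, with base points written $0$. For each $0\leq i<n$ it has a product $P\times A_i\to A_{i+1}$, $(x,a)\mapsto xa$, and an equivalence relation $E_i$ on $A_i$. The axioms, for $x,y\in P$ and $a,b\in A_i$ with $i<n$, are:
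\begin{enumerate}
\item[(A1)] $0a=0$, and $E_0=A_0\times A_0$;
\item[(A2)] if $i\geq1$ and $a\,E_i\,0$, then $a=0$;
\item[(A3)] if $a\,E_i\,b$, then $xa=0$ if and only if $xb=0$;
\item[(A4)] if $a\,E_i\,b$ and $i+1<n$, then $xa\,E_{i+1}\,xb$ and $y(xa)=y(xb)$.
\end{enumerate}
Morphisms are families of pointed maps preserving the products and the relations. We take all underlying sets inside a fixed countable set, so that $\C_n$ is small.

The object whose sorts are all singletons is a zero object. The axioms are universal Horn sentences, so their models have free objects and sums, and a sum is generated by the images of its coprojections. Finitely generated models are finite, because products raise the index. Hence $\C_n$ has finite sums, and free objects on finitely many generators.

Let $\T$ consist of the objects with $P=\{0\}$, and $\F$ of those with $A_1=\dots=A_n=\{0\}$. A morphism is trivial exactly when it vanishes on $P,A_1,\dots,A_n$. In particular all morphisms from $\T$ to $\F$ are trivial. Let $TX$ be the subobject of $X$ obtained by replacing $P$ with $\{0\}$, and let $FX$ be the quotient collapsing each of $A_1,\dots,A_n$ to a point. A composite $\eta_Xf$ is trivial exactly when $f$ vanishes on $P$, that is, when $f$ factors through $TX$. A composite $f\varepsilon_X$ is trivial exactly when $f$ vanishes on $A_1,\dots,A_n$, that is, when $f$ factors through $FX$. So $(\T,\F)$ is a pretorsion theory.

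\begin{prop}\label{hierarchy}
This pretorsion theory satisfies $\M0,\dots,\M{n-1}$, but not $\M n$.
\end{prop}

\begin{proof}
For $0\leq k<n$ and $X\in\C_n$, define an equivalence relation $\theta_k(X)$ on each sort of $X$ as follows:
\begin{itemize}
\item[-] on $A_i$ with $i\leq k$, it is $E_i$;
\item[-] on $A_{k+1}$, it is generated by the pairs $(xa,xb)$ with $x\in P$ and $a\,E_k\,b$;
\item[-] on $P$, and on $A_i$ with $i>k+1$, it is equality.
\end{itemize}
Morphisms preserve $\theta_k$. Also $a\,\theta_k\,b$ implies $xa\,\theta_k\,xb$. This is clear on $A_k$ and on $A_i$ with $i>k+1$, and it follows from the two parts of (A4) on $A_i$ with $i<k$ and on $A_{k+1}$ respectively. By (A2) and (A3), the $\theta_k$-class of $0$ is $\{0\}$ in each of $P,A_1,\dots,A_n$. Finally, if $k+1<n$, (A4) shows that $\theta_k(X)\subseteq\theta_{k+1}(X)$, and that the restriction of $\theta_k(X)$ to $TX$ is contained in $\theta_{k+1}(TX)$.

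Write $f\equiv_kg$ if $f(a)\,\theta_k\,g(a)$ for all elements $a$ of the domain. This is a congruence, and $f\equiv_k0$ implies that $f$ is trivial. It is a sum congruence, because the elements on which two morphisms are $\theta_k$-related are closed under products, and a sum is generated by its summands. Since $E_0$ is total, $1_Z\equiv_00$ for trivial $Z$. So $\sim_0$ is contained in $\equiv_0$.

Suppose that $\sim_k$ is contained in $\equiv_k$, with $k+1<n$. If $\varepsilon_Xu\sim_k\varepsilon_Xv$, then $u\equiv_{k+1}v$ by the restriction property. If $u\eta_X\sim_kv\eta_X$, then $u\equiv_kv$ since $\eta_X$ is surjective. Hence $\sim_{k+1}$ is contained in $\equiv_{k+1}$. By induction, $\M k$ holds for all $k<n$.

We turn to $\M n$. Let $V_i$ be the object with $A_i=\{0,e\}$ and all other sorts singletons, and let $W$ be free on one element $w$ of sort $P$. We identify elements of $X$ of sort $A_i$ with morphisms $V_i\to X$, and those of sort $P$ with morphisms $W\to X$. If $t\colon V_{i+1}\to W+V_i$ is the element $we$, then $xa=[x,a]t$. As $\sim_k$ is a sum congruence, we get
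\begin{equation}\label{multiply}
a\sim_kb\ \Longrightarrow\ xa\sim_kxb.
\end{equation}

For $0\leq i<n$, let $X_i$ be the object with
$$
P=\{0,x\},\quad A_i=\{0,a_i,b_i\},\quad A_{i+1}=\{0,a_{i+1},b_{i+1}\},
$$
$$
xa_i=a_{i+1},\qquad xb_i=b_{i+1}.
$$
The listed elements are distinct, except that $b_0=0$. All other sorts are singletons and all other products are $0$. For $j\in\{i,i+1\}$ with $j<n$, the relation $E_j$ is generated by $(a_j,b_j)$. The axioms (A1)--(A4) are satisfied.

We claim that $a_i\sim_ib_i$ in $X_i$. This holds for $i=0$, since $V_0$ is trivial. If it holds for $i$, then $a_{i+1}\sim_ib_{i+1}$ in $X_i$ by \eqref{multiply}. By the definition of $\sim_{i+1}$,
\begin{equation}\label{step}
a_{i+1}\sim_{i+1}b_{i+1}\quad\text{in }TX_i.
\end{equation}
When $i+1<n$, there is a morphism $TX_i\to X_{i+1}$ fixing $a_{i+1}$ and $b_{i+1}$ and sending everything else to $0$. This proves the claim.

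In particular \eqref{step} holds for $i=n-1$. The sort $A_n$ carries no relation, so there is a morphism $TX_{n-1}\to V_n$ sending $a_n$ to $e$ and everything else to $0$. It yields $1_{V_n}\sim_n0$, although $V_n$ is not trivial.
\end{proof}

We regard a small category with a pretorsion theory as a structure for the first-order language of categories, enlarged by two predicates for $\T$ and $\F$.

\begin{thm}\label{nofinite}
Among pretorsion theories in small pointed categories with finite sums, those having a $\Z$-faithful stable category are axiomatized by a set of first-order sentences, but not by any finite set.
\end{thm}

\begin{proof}
Zero morphisms, sums, trivial morphisms and canonical sequences are first-order definable. The ambient class of structures is therefore defined by a sentence $\beta$. The relation $f\sim_kg$ holds when it has a finite derivation from the defining rules, and the existence of a derivation of a given shape is a first-order property of $(f,g)$. Thus $\M k$ is equivalent to a set $\Gamma_k$ of sentences. By Theorem~\ref{main}, $\bigcup_k\Gamma_k$ is an axiomatization.

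Suppose that a single sentence $\varphi$ were another one. By compactness, $\varphi$ would follow from $\{\beta\}\cup\Gamma_0\cup\dots\cup\Gamma_{n-1}$ for some $n\geq1$. By Proposition~\ref{hierarchy}, $\C_n$ would then satisfy $\varphi$ but not $\M n$. This contradicts Theorem~\ref{main}.
\end{proof}

\section{Examples}

\subsection*{Semi-additive categories}
A pointed category with finite biproducts has the Kurosh property, with $k=\iota_2$: if $h=(mu,h_2)$, then $h=(m\oplus1)(u,h_2)$. For any pretorsion theory in it, $\Z$ is closed under biproducts by Lemma~\ref{basic}(3). So $h=(h_1,h_2)\colon A\to Y\oplus Z$, with $Z\in\Z$, is trivial exactly when $h_1$ is. Since $[1,z]h=h_1+zh_2$, condition (R) becomes:
\begin{center}
if $t$ and $f+t$ are trivial, then $f$ is trivial.
\end{center}
By Theorem~\ref{kurosh}, this is necessary and sufficient for the existence of a $\Z$-faithful stable category. In that category, $f$ and $g$ are identified when $f+t=g+t'$ for some trivial $t,t'$. In an additive category the condition always holds, and we recover \cite[Theorem~4.3]{CF}.

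\subsection*{Preordered groups}
Gran and Michel \cite{GM} found a pretorsion theory of preordered groups, given by the symmetric and the antisymmetric preorders. Its trivial morphisms are those annihilating the positive cone. It restricts to preordered abelian groups, which form a semi-additive category that is not additive. The condition displayed above clearly holds there, so a $\Z$-faithful stable category exists.

For arbitrary preordered groups the answer is different. Let $Y$ be infinite cyclic with generator $y$ and every element positive. Let $Z$ be infinite cyclic with generator $\zeta$ and the discrete order. The commutator $\zeta y\zeta^{-1}y^{-1}$ is a non-identity positive element of $Y+Z$, and $[1,0]$ annihilates it. It defines a morphism $(\mathbb Z,\mathbb N)\to Y+Z$ violating (R). Hence no $\Z$-faithful torsion theory functor preserves finite sums. This applies in particular to the positive cone functor of \cite{Michel}.

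\subsection*{The category of groups}
Let $S$ be a subgroup of $X$. The kernel of $[1,0]\colon X*Y\to X$ is the free product of the conjugates $xYx^{-1}$ for $x\in X$. The inverse image of $S$ is therefore $S*K$, where $K$ is the free product of the $rYr^{-1}$, with $r$ ranging over representatives of the cosets $Sr$. So the category of groups has the Kurosh property, and (R) is again necessary and sufficient.

To verify (R) we use the Kurosh subgroup theorem \cite[Chapter~IV]{LS}. It states that a subgroup $H$ of a free product of groups $G_j$ is a free product of a free group and of subgroups of the form $H\cap gG_jg^{-1}$.

\begin{prop}
Every pretorsion theory of groups in which $\F$ is closed under extensions has a $\Z$-faithful stable category, namely the homotopy quotient.
\end{prop}

\begin{proof}
We may assume that $\F$ contains a non-zero group, since otherwise (R) is obvious. The class $\F$ is closed under products. It is also closed under subgroups: if $N$ embeds in a group of $\F$, the epimorphism $\eta_N$ is injective. So $\F$ contains $\mathbb Z$ or a cyclic group of prime order $\ell$. In the latter case it contains the groups $\mathbb Z/\ell^r$, and hence $\mathbb Z$ again. Thus it contains all free abelian groups.

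The derived series of a free group has free abelian factors and trivial intersection, so $\F$ contains all free groups. The canonical map from a free product to the direct product has free kernel, by the Kurosh theorem. Hence $\F$, and so $\Z$, is closed under free products.

Let $p=[1,z]\colon Y*Z\to Y$ with $Z\in\Z$. Let $h\colon A\to Y*Z$ satisfy $ph=\varphi\psi$, where $\varphi\colon Z_0\to Y$ and $Z_0\in\Z$. Put $S=\varphi(Z_0)$ and $H=p^{-1}(S)$, so that $h$ takes values in $H$. Write $H$ as a free product of a non-empty family of subgroups $H_j$, each infinite cyclic or contained in a conjugate of $Y$ or of $Z$. We claim that each inclusion factors as
$$
H_j\longrightarrow S\times Z_j\longrightarrow Y*Z,\qquad Z_j\in\Z,
$$
where the first map has first component $p$. There are three cases.
\begin{itemize}
\item[-] If $H_j\subseteq gYg^{-1}$, the inclusion is $p$ followed by conjugation by $gp(g)^{-1}$. Take for $Z_j$ the zero group.
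\item[-] If $H_j\subseteq gZg^{-1}$, take $Z_j=gZg^{-1}$, and let the second map be the projection onto $Z_j$.
\item[-] Suppose that $H_j$ is infinite cyclic with generator $g$. The kernel of $p$ is normally generated by the elements $\zeta^{-1}z(\zeta)$ with $\zeta\in Z$. So $g$ is a product of conjugates of elements of $Z$, $z(Z)$ and $\varphi(Z_0)$. It thus lies in the image of a homomorphism from a free product $Z_j$ of copies of $Z$ and $Z_0$, and the inclusion of $H_j$ factors through $Z_j$.
\end{itemize}

Let $H'$ be the free product of the groups $S\times Z_j$, and let $p'\colon H'\to S$ be induced by the first projections. The claim gives a factorization $H\to H'\to Y*Z$ of the inclusion, whose first map is compatible with $p$ and $p'$. So $h$ factors through the pullback $E=Z_0\times_SH'$.

By the Kurosh theorem, $\ker p'$ is a free product of a free group and of copies of the $Z_j$, so it lies in $\F$. As $E$ is an extension of $Z_0$ by $\ker p'$, we get $E\in\F$. On the other hand, $E$ is generated by the inverse images of the free factors of $H'$, which are isomorphic to $Z_0\times Z_j$. It is thus generated by subgroups belonging to $\T$. Hence $\varepsilon_E$ is surjective and $E\in\T$. This proves that $h$ is trivial, so (R) holds and Theorem~\ref{kurosh} applies.
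\end{proof}

By \cite[Theorem~2.1]{CF}, two torsion theories with $\T_2\subseteq\T_1$ give a pretorsion theory $(\T_1,\F_2)$. The torsion-free class of a torsion theory of groups is closed under extensions, so the proposition applies to all such pairs. For instance, one can take for $\T_1$ the groups with torsion abelianization, and for $\F_2$ the groups with no non-zero perfect subgroup.

\begin{rem}
We end by noting the limits of these results. Theorems~\ref{main} and~\ref{extensive} decide the existence of a $\Z$-faithful stable category when every non-initial object has a global element, or when the base category is extensive. For other categories with a trivial terminal object, Theorem~\ref{general} decides only whether the present construction gives one. We make no claim about the existence of stable categories that are not $\Z$-faithful.
\end{rem}

\end{document}
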